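\documentclass[envcountsame,envcountsect,10pt]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Del}[1]{\textnormal{\textsc{$#1$-free Edge Deletion}}}
\newcommand{\Com}[1]{\textnormal{\textsc{$#1$-free Edge Completion}}}
\newcommand{\Edi}[1]{\textnormal{\textsc{$#1$-free Edge Editing}}}
\newcommand{\SAT}{\textnormal{\textsc{3-SAT}}}
\newcommand{\VC}{\textnormal{\textsc{Vertex Cover}}}
\spnewtheorem{construction}{Construction}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\begin{document}
\title{A Short Proof of the Dichotomy Results and Parameterized Lower Bounds
for $H$-free Edge Modification Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fix a graph $H$. In \Del{H}, \textsc{Completion} and \textsc{Editing}, a graph
$G$ must be rid of all induced copies of $H$ by at most $k$ edge deletions,
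additions, or changes of either kind. Aravind, Sandeep and Sivadasan showed
that these problems are NP-complete when $H$ has at least two edges, two
non-edges and three vertices respectively, and are polynomial time solvable
otherwise. They also showed that a $2^{o(k)}\cdot|G|^{O(1)}$ time algorithm in
any of the NP-complete cases would contradict the Exponential Time Hypothesis.
We give a short proof of the whole theorem. One induction serves all three
problems, and its base cases are proved directly, so that the only hardness we
assume is that of \SAT.
\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a
prescribed class by changing the adjacency of at most $k$ pairs of vertices.
The deletion version only removes edges, the completion version only adds
them, and the editing version may do both.

We consider the class of graphs with no induced copy of a fixed graph $H$.
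Here Aravind, Sandeep and Sivadasan~\cite{ASS,ASSj} found the complete
classification. Deletion is NP-complete as soon as $H$ has two edges,
completion as soon as it has two non-edges, and editing as soon as it has three
vertices. The other cases are polynomial time solvable. Under the Exponential
Time Hypothesis (ETH), none of the NP-complete cases has an algorithm running
in time $2^{o(k)}\cdot|G|^{O(1)}$. We prove all of this again as
Theorem~\ref{thm:main}.

The proof in~\cite{ASS}, the only one we know of, shrinks $H$ by discarding its
vertices of lowest or of highest degree, with separate procedures for editing
and deletion. Most of the work concerns the graphs on which this process stops.
Forests and regular graphs are covered by a companion paper~\cite{ASSc}, which
treats trees, connected regular graphs and disconnected graphs in turn. Certain
graphs with two distinct degrees need a four-case analysis and two more
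constructions. Finally, hardness for $P_3$, $P_4$, $2K_2$, the diamond and all
cycles is taken from other papers.

We also shrink $H$, but by a rule (Lemma~\ref{lem:peel}) which may discard only
some of the vertices of lowest degree, in $H$ or in its complement. This has
two main uses.
\begin{itemize}
\item A regular graph with an induced $P_3$, other than $C_4$, shrinks to $P_3$
in one step, whether it is connected or not. The step needs the remaining
vertices to induce a connected graph, and they always do so in $H$ or in
$\overline H$.
\item A two-degree graph of the troublesome kind shrinks to a star with
isolated vertices when all but one of its vertices of highest degree are
discarded.
\end{itemize}
With one further rule for leaves, only $P_3$, $P_4$, $C_4$, $2K_2$ and the
$t$-diamonds are left. Four short reductions from \VC\ settle them. No result
of~\cite{ASS,ASSc,ASSj} is assumed.

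\paragraph{\textbf{Related Work:}}
Several ingredients are due to Aravind, Sandeep and Sivadasan.
Construction~\ref{con:branch} and the argument of Lemma~\ref{lem:back} come
from~\cite{ASS,ASSc}; we use the formulation of Marx and Sandeep~\cite{MS}.
Lemma~\ref{lem:peel} generalizes their reductions which remove all vertices of
lowest degree, or one edge between two such vertices~\cite{ASS}. It rests on an
observation made for regular graphs in~\cite{ASSc}: a copy of $H$ which enters
a connected branch contains all of it. The edge count in
Lemma~\ref{lem:regular} is also from~\cite{ASSc}, as is
Construction~\ref{con:clique}, used there for stars and twin-stars. Marx and
Sandeep~\cite{MS}, in work on kernels, choose between a regular graph and its
complement according to 3-connectivity.

The statements in Section~\ref{sec:base} are known; see~\cite{Yan} for cycles,
\cite{EC,KU} for paths, \cite{DFPV} for $P_4$ and $2K_2$, and~\cite{SS} for
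$t$-diamonds. The apex construction in Lemma~\ref{lem:apex} is a standard
one~\cite{AS,Yan}, which Gishboliner and Honest~\cite{GH} recently used to
finish the classification for non-induced copies. The link between star
forests and dominating sets in Lemma~\ref{lem:p4} is also standard.

A recent preprint of Firbas and Sorge~\cite{FS} treats ETH as refuted and gives
a parameterized subexponential algorithm for \Edi{P_3}. Nothing below depends
on the status of ETH. We construct reductions from \SAT\ in which $k$ is linear
in the size of the formula, and the statement about ETH is a consequence.

\paragraph{\textbf{Outline of the Paper:}}
Section~\ref{sec:prelim} fixes the terminology and proves the two rules for
shrinking $H$. Section~\ref{sec:base} handles the base problems.
Section~\ref{sec:general} shows that the rules always lead to a base problem
and deduces the theorem. Section~\ref{sec:end} contains some remarks.

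\section{Preliminaries and Basic Tools}
\label{sec:prelim}

\paragraph{\textbf{Graphs:}}
Graphs are finite and simple, and $H$ has at least one vertex. A \emph{copy}
always means an induced copy. We write $e(G)$, $\delta(G)$, $\Delta(G)$ and
$\tau(G)$ for the number of edges, the minimum degree, the maximum degree and
the vertex cover number of $G$, and put $|G|=|V(G)|+e(G)$. The complement of
$G$ is $\overline G$, and $tG$ consists of $t$ disjoint copies of $G$. The path
$P_\ell$ has $\ell$ vertices. For $t\ge1$, the \emph{$t$-diamond} consists of an
edge and $t$ pairwise non-adjacent vertices joined to both of its ends. In
particular, $K_3$ is the $1$-diamond.

For a set $F$ of pairs of vertices, $G\triangle F$ is obtained from $G$ by
changing the adjacency of the pairs in $F$. A \emph{solution} of an instance
$(G,k)$ of \Edi{H} is a set $F$ of at most $k$ pairs such that $G\triangle F$
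is $H$-free. For \textsc{Deletion} these pairs must be edges, and for
\textsc{Completion} they must be non-edges. We may assume $k\le|V(G)|^2$.
All these problems are in NP.

\paragraph{\textbf{Technique for Proving Parameterized Lower Bounds:}}
Call one of these problems \emph{hard} if there is a polynomial time many-one
reduction to it from \SAT\ which maps a formula with $s$ clauses to an instance
with $k=O(s)$. By the Sparsification Lemma~\cite{IPZ}, ETH implies that \SAT\
has no $2^{o(s)}$ time algorithm. So a hard problem is NP-complete, and it has
no $2^{o(k)}\cdot|G|^{O(1)}$ time algorithm unless ETH fails. The next three
facts are well known.

\begin{proposition}
\label{pro:comp}
The map $(G,k)\mapsto(\overline G,k)$ is a reduction in both directions between
\Del{H} and \Com{\overline H}, and between \Edi{H} and \Edi{\overline H}.
\end{proposition}
\begin{proof}
The complement of $G\triangle F$ is $\overline G\triangle F$.\qed
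\end{proof}

\begin{proposition}
\label{pro:poly}
There are polynomial time algorithms for \Del{H} if $H$ has at most one edge,
for \Com{H} if $H$ has at most one non-edge, and for \Edi{H} if $H$ has at most
two vertices.
\end{proposition}
\begin{proof}
Deletions cannot destroy a copy of an edgeless graph. If $H$ has one edge, the
edge of any copy has to be deleted, so we delete it and repeat. Completion
follows by Proposition~\ref{pro:comp}. For editing with $H=K_1$, $K_2$ or
$2K_1$, the resulting graph must have no vertices, no edges or no non-edges
respectively.\qed
\end{proof}

\begin{proposition}[see \cite{GJS,Pol}]
\label{pro:vc}
From a \SAT\ formula with $s$ clauses one can compute in polynomial time a
graph $\Gamma$ and an integer $c\le|V(\Gamma)|=O(s)$ such that the formula is
satisfiable if and only if $\tau(\Gamma)\le c$. Moreover, $\Delta(\Gamma)\le3$
and $\Gamma$ has no cycle of length three or four.
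\end{proposition}
\begin{proof}
Repeat literals so that each clause has exactly three. For a variable $x$ with
$q\ge1$ occurrences, take a cycle of length $2q+2$ labelled alternately $x$ and
$\neg x$. For each clause, take a triangle and join its corners to cycle
vertices labelled with its three literals, using no cycle vertex twice. A
vertex cover contains at least half of each cycle and two corners of each
triangle. To meet this bound it must choose one label on each cycle, and omit
from each triangle a corner whose literal is chosen. This can be done exactly
when the formula is satisfiable. Finally, subdivide every edge twice. This
removes the short cycles and raises $\tau$ by exactly one per edge.\qed
\end{proof}

\subsection{Basic Tools}

Write $H'\preceq H$ if, for each of deletion, completion and editing, the
$H'$-free problem has a polynomial time reduction to the $H$-free problem which
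does not increase $k$. Such reductions preserve hardness. By
Proposition~\ref{pro:comp}, $\overline{H'}\preceq\overline H$ implies
$H'\preceq H$.

Let $J$ be a fixed graph and $X$ a non-empty proper subset of $V(J)$. To prove
$J-X\preceq J$, we enlarge a given graph $G'$ to a graph $G$ by adding
\emph{new} vertices. The vertices of $G'$ are \emph{old}, and they still induce
$G'$. A \emph{branch} of an injection $f\colon V(J)\setminus X\to V(G')$ is a
set of distinct new vertices $x^*$, one for each $x\in X$, such that for all
$x,y\in X$ and $w\in V(J)\setminus X$,
\[
x^*y^*\in E(G)\iff xy\in E(J),\qquad x^*f(w)\in E(G)\iff xw\in E(J).
\]

\begin{lemma}
\label{lem:back}
Suppose that every injection $f$ has $k+1$ disjoint branches. Let $|F|\le k$,
and let $F'$ consist of the pairs of $F$ inside $V(G')$. If $G\triangle F$ is
$J$-free, then $G'\triangle F'$ is $(J-X)$-free.
\end{lemma}
\begin{proof}
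Suppose that $f$ maps $J-X$ isomorphically onto a copy in $G'\triangle F'$ with
vertex set $U$. Say that a pair spoils a branch $B$ of $f$ if it meets $B$ and
lies in $U\cup B$. A pair spoils at most one of the $k+1$ disjoint branches, so
some branch $B$ is spoiled by no pair of $F$. Then $U\cup B$ induces $J$ in
$G\triangle F$.\qed
\end{proof}

\begin{construction}
\label{con:branch}
Given $(G',k)$, add $k+1$ branches on fresh vertices for every injection
$f\colon V(J)\setminus X\to V(G')$. Add no edges beyond those which the
definition of a branch requires. Call the result $G$.
\end{construction}

\begin{definition}
Let $X$ be a non-empty proper subset of $V(J)$ whose vertices have degree
$\delta(J)$. A \emph{rival} of $X$ is a non-empty set $Y$ of vertices of degree
$\delta(J)$ such that each component of $J[Y]$ is isomorphic to a component of
$J[X]$. The set $X$ is \emph{peelable in $J$} if $J-Y$ contains a copy of $J-X$
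for every rival $Y$.
\end{definition}

\begin{lemma}
\label{lem:peel}
If $X$ is peelable in $H$ or in $\overline H$, then $H-X\preceq H$.
\end{lemma}
\begin{proof}
Let $X$ be peelable in $J\in\{H,\overline H\}$. It is enough to show that
$J-X\preceq J$. Apply Construction~\ref{con:branch}, which takes polynomial
time as $J$ is fixed. By Lemma~\ref{lem:back}, a solution of $(G,k)$ restricts
to a solution of $(G',k)$.

Conversely, let $F'$ solve $(G',k)$, and suppose that $G\triangle F'$ contains
a copy of $J$. Identify this copy with $J$ and let $Y$ be its set of new
vertices. Then $J-Y$ lies in $G'\triangle F'$ and so is $(J-X)$-free. In
particular, $Y\ne\emptyset$. A vertex of $Y$ has exactly $\delta(J)$ neighbors
in $G\triangle F'$, so all of them belong to the copy. Hence the vertices of
$Y$ have degree $\delta(J)$ in the copy, and each component of $J[Y]$ is a
whole component of a branch. Thus $Y$ is a rival of $X$, which contradicts
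peelability.\qed
\end{proof}

The second rule applies to forests.

\begin{construction}
\label{con:clique}
Given $(G',k)$, add for every $v\in V(G')$ new vertices $v_1,\dots,v_{k+1}$
which form a clique together with $v$. Call the result $G$.
\end{construction}

\begin{lemma}
\label{lem:leaf}
Let $H$ be a forest whose components have at least three vertices each. Form
$X$ by choosing one adjacent leaf for each vertex that has one. Then
$H-X\preceq H$.
\end{lemma}
\begin{proof}
Apply Construction~\ref{con:clique}. For every injection $f$ and every
$i\le k+1$, the vertices $f(p)_i$, where $p$ ranges over the neighbors of
leaves, form a branch of $f$. So by Lemma~\ref{lem:back}, a solution of $(G,k)$
restricts to a solution of $(G',k)$.

Conversely, let $F'$ solve $(G',k)$, and suppose that $G\triangle F'$ contains
a copy of $H$. The neighborhood of a new vertex is a clique, so every new
vertex in the copy is a leaf of it. The neighbor of this leaf is not a leaf,
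and hence is old. Two new vertices with the same old neighbor would form a
triangle with it. So the new vertices of the copy are leaves with distinct
neighbors. As leaves with a common neighbor are interchangeable, the old
vertices of the copy contain a copy of $H-X$, a contradiction.\qed
\end{proof}

\section{The Base Problems}
\label{sec:base}

In this section $(\Gamma,c)$ is given by Proposition~\ref{pro:vc}. The graph
$\Gamma$ has $n$ vertices and $m$ edges, and $C$ is a vertex cover of size
$\tau=\tau(\Gamma)$. In each of the four reductions we build a graph $G$ whose
optimum, the least number of modifications needed, is one of
\[
\tau,\qquad n+\tau,\qquad 4n+2\tau,\qquad m+\tau .
\]
Replacing $\tau$ by $c$ in that expression gives a budget $k=O(n)$ and proves
hardness. When deletion and editing are treated together, we prove the upper
bound by deletions and the lower bound for arbitrary edits.

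\subsection{$t$-diamonds, $C_4$ and $2K_2$}

\begin{lemma}
\label{lem:apex}
If $H$ is a $t$-diamond, $t\ge1$, or $H=C_4$, then \Del{H} and \Edi{H} are hard.
\end{lemma}
\begin{proof}
For the $t$-diamond, add for each edge $uv$ of $\Gamma$ a set of $t-1$ vertices
adjacent only to $u$ and $v$. For $C_4$, subdivide each edge of $\Gamma$ once.
In both cases, obtain $G$ by adding a vertex $r$ with neighborhood $V(\Gamma)$.
We show that the optimum is $\tau$.

Delete the edges $rv$ with $v\in C$. The remaining neighbors of $r$ are
independent in $\Gamma$. In the first case, the only triangles left consist of
an edge of $\Gamma$ and a vertex added for it. So every edge lies in at most
$t-1$ triangles, and there is no $t$-diamond. In the second case, a $4$-cycle
would have to pass through $r$, and the two neighbors of $r$ on it would be
adjacent in $\Gamma$. So there is none.

Conversely, let $G\triangle F$ be $H$-free. For each edge $uv$ of $\Gamma$, the
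vertices $r,u,v$ and those added for $uv$ induce a copy $H_{uv}$ of $H$ in $G$,
and this copy contains a pair of $F$. For each pair $rv\in F$ with
$v\in V(\Gamma)$, select $v$. Any other pair of $F$ lies in at most one
$H_{uv}$; if it lies in one, select an end of $uv$. The selected vertices cover
$\Gamma$, so $|F|\ge\tau$.\qed
\end{proof}

\begin{lemma}
\label{lem:2k2}
\Del{2K_2} and \Edi{2K_2} are hard.
\end{lemma}
\begin{proof}
The complement of $2K_2$ is $C_4$. By Proposition~\ref{pro:comp} and
Lemma~\ref{lem:apex}, it remains to treat \Com{C_4}. Take two disjoint copies
of $\Gamma$, with vertices $x_v$ and $y_v$ for $v\in V(\Gamma)$. For each $v$,
add three vertices $a_v,b_v,b'_v$ adjacent to both $x_v$ and $y_v$, and add the
edge $b_vb'_v$. We show that the optimum of this graph $G$ is $n+\tau$.

Add $x_vy_v$ for $v\notin C$, and add $a_vb_v$ and $a_vb'_v$ for $v\in C$. Let
$z\in\{a_v,b_v,b'_v\}$. If $v\notin C$, the neighborhood of $z$ is now a clique.
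If $v\in C$, its only non-adjacent pair is $x_v,y_v$, and the common neighbors
of this pair form a clique. So $z$ lies on no induced $C_4$. Since $\Gamma$ has
no $4$-cycle, a $4$-cycle on the other vertices has the form $x_ux_vy_vy_u$
with $uv\in E(\Gamma)$ and $u,v\notin C$. This is impossible.

Conversely, suppose that adding $F$ makes $G$ $C_4$-free, and let
$I=\{v:x_vy_v\in F\}$. For $v\notin I$, the cycles $x_va_vy_vb_v$ and
$x_va_vy_vb'_v$ force $a_vb_v,a_vb'_v\in F$. For each edge $uv$ of $\Gamma[I]$,
the set $F$ contains a chord of $x_ux_vy_vy_u$. Therefore
\[
|F|\ge |I|+2(n-|I|)+e(\Gamma[I])\ge n+\tau,
\]
because the vertices outside $I$, with one end of each edge of $\Gamma[I]$,
cover $\Gamma$.\qed
\end{proof}

\subsection{$P_3$ and $P_4$}

For both paths, the following observation disposes of edge additions.

\begin{observation}
\label{obs:trade}
Suppose that any two non-adjacent vertices of $G$ are joined by at most one
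path with at most $\ell$ vertices. If $G\triangle F$ is $P_\ell$-free, then some
set $D\subseteq E(G)$ with $|D|\le|F|$ contains an edge of every copy of
$P_\ell$ in $G$.
\end{observation}
\begin{proof}
Replace each non-edge in $F$ by an edge of the short path joining its ends, or
discard it if there is no such path. Every copy of $P_\ell$ contains a pair of
$F$. If that pair is a non-edge, its short path is part of the copy.\qed
\end{proof}

\begin{lemma}
\label{lem:p3}
\Del{P_3} and \Edi{P_3} are hard.
\end{lemma}
\begin{proof}
Attach pendant edges to $\Gamma$ until every original vertex $v$ has degree
four. Let $W$ be the resulting edge set, and $Q_v\subseteq W$ the four edges at
$v$. The graph $G$ consists of the line graph on $W$ and one leaf attached to
each member of $W$. Thus $e(G)=6n+|W|$. Two of the cliques $Q_u,Q_v$ share one
vertex if $uv\in E(\Gamma)$, and are disjoint otherwise. Since $\Gamma$ has no
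cycle of length three or four, every triangle of $G$ lies in some $Q_v$, and
two non-adjacent vertices of $G$ have at most one common neighbor. We show that
the optimum is $4n+2\tau$.

Keep the edges inside the disjoint cliques $Q_v$ with $v\notin C$, and the leaf
edges at all other vertices of $W$. These $|W|+2(n-\tau)$ edges form disjoint
cliques. Delete the other $4n+2\tau$ edges.

Conversely, let $G\triangle F$ be $P_3$-free and take $D$ from
Observation~\ref{obs:trade}. Two edges of $G-D$ with a common end lie in a
triangle of $G$, hence in the same $Q_v$. So every component of $G-D$ with an
edge is a leaf edge or lies within one $Q_v$. A component with $j$ vertices in
$W$ therefore has at most $j$ edges, unless it spans some $Q_v$, when it has at
most $j+2$. The vertices $v$ for which this happens are independent in
$\Gamma$. Hence $e(G-D)\le|W|+2(n-\tau)$, and $|F|\ge|D|\ge4n+2\tau$.\qed
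\end{proof}

\begin{lemma}
\label{lem:p4}
\Del{P_4} and \Edi{P_4} are hard.
\end{lemma}
\begin{proof}
Obtain $G$ from $\Gamma$ by subdividing each edge $uv$ with a vertex $z_{uv}$
and attaching a path $vv'v''$ to each $v\in V(\Gamma)$. Then $G$ has $3n+m$
vertices, $2n+2m$ edges, and no cycle of length less than ten. We show that the
optimum is $m+\tau$.

At each $z_{uv}$, keep one edge leading to $C$ and delete the other edge. Also
delete $vv'$ for $v\in C$. Every remaining component is a star, where a single
vertex counts as a star.

Conversely, let $G\triangle F$ be $P_4$-free and take $D$ from
Observation~\ref{obs:trade}. Every path on four vertices in $G$ is induced, so
$G-D$ has no such path. Being triangle-free, $G-D$ is a disjoint union of
stars. Choose a center in each star. The set $Z$ of centers dominates $G$. So
it meets $\{v',v''\}$ for every vertex $v$ of $\Gamma$, which takes $n$
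vertices. It also meets $\{u,z_{uv},v\}$ for every edge $uv$. This takes at
least $\tau$ further vertices, since replacing each $z_{uv}$ by $u$ turns them
into a vertex cover. Hence
\[
|F|\ge|D|=(2n+2m)-(3n+m-|Z|)\ge m+\tau,
\]
as required.\qed
\end{proof}

\section{\Del{H} and \textnormal{\textsc{Editing}}}
\label{sec:general}

Call a graph $H$ with at least two edges \emph{terminal} if $e(H-X)\le1$ for
every set $X$ to which Lemma~\ref{lem:peel} or Lemma~\ref{lem:leaf} applies. We
show that Section~\ref{sec:base} covers every terminal graph. Throughout,
$h=|V(H)|$.

\subsection{Handling regular graphs}

\begin{lemma}
\label{lem:regular}
A regular terminal graph $H$ is $K_3$, $2K_2$ or $C_4$.
\end{lemma}
\begin{proof}
\emph{Case 1: $H$ is $P_3$-free.} Then $H=tK_q$ with $q\ge2$. If $t=1$, a single
vertex is peelable in $H$, since its rivals are independent sets and hence
single vertices. So $e(K_{q-1})\le1$ and $H=K_3$. If $t\ge2$, the vertex set of
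a component of $H$ is peelable in $\overline H$, since each rival is
independent in $\overline H$ and so lies within one component of $H$. So
$e((t-1)K_q)\le1$ and $H=2K_2$.

\smallskip
\emph{Case 2: a set $T$ induces $P_3$ in $H$.} If $h\le4$, then $H=C_4$. Let
$h\ge5$ and $X=V(H)\setminus T$. A graph and its complement cannot both be
disconnected, so we can choose $J\in\{H,\overline H\}$ with $J[X]$ connected.
We show that $X$ is peelable in $J$. As $e(H-X)=2$, this is a contradiction.

Let $Y$ be a rival of $X$. Every component of $J[Y]$ has $h-3$ vertices, so two
components can occur only if $h\le6$. If $h=5$, they form a copy of $2K_2$; but
then $J=C_5$, which has none. If $h=6$, they make up all of $J$, so $J=2K_3$ by
regularity. Then the connected set $X$ is one triangle and $T$ is the other,
contrary to $H[T]=P_3$. Thus $J[Y]$ is isomorphic to $J[X]$. If $J$ is
$d$-regular, it follows that
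\[
e(J-Y)=e(J)-d|Y|+e(J[Y])=e(J-X).
\]
Two graphs on three vertices with equally many edges are isomorphic, so $J-Y$
is a copy of $J-X$.\qed
\end{proof}

\subsection{Handling non-regular graphs}

\begin{lemma}
\label{lem:irregular}
A non-regular terminal graph $H$ is $P_3$, $P_4$ or a $t$-diamond.
\end{lemma}
\begin{proof}
If $h=3$, then $H=P_3$, so let $h\ge4$. Let $L$ and $M$ be the sets of vertices
of degree $\delta=\delta(H)$ and $\Delta=\Delta(H)$. The set $L$ is peelable in
$H$ and the set $M$ is peelable in $\overline H$, since each contains all of
its rivals. Hence
\begin{equation}
\label{eq:one}
e(H-L)\le1\qquad\text{and}\qquad e(H-M)\le1.
\end{equation}
The first inequality gives $\delta\ge1$.

We claim that $L$ is independent. Otherwise $H[L]$ has exactly one edge $uv$,
by~\eqref{eq:one}. The set $\{u,v\}$ is its own only rival in $H$, so it is
peelable. It meets $2\delta-1$ edges, and therefore $e(H)\le2\delta$. But
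$2e(H)>h\delta\ge4\delta$, a contradiction.

\smallskip
\emph{Case 1: $\delta=1$.} A cycle would lie in $H-L$, so $H$ is a forest. As
$L$ is independent, every component has at least three vertices. Take $X$ as in
Lemma~\ref{lem:leaf}, so that $e(H-X)\le1$. A vertex which is not a leaf loses
at most one neighbor when $X$ is removed. Hence it has degree two in $H$ and is
an end of the only edge of $H-X$. So $H$ is $P_3$ or $P_4$.

\smallskip
\emph{Case 2: $\delta\ge2$.} A vertex outside $L\cup M$ would have at least
three edges, each lying in $H-L$ or in $H-M$. This contradicts~\eqref{eq:one},
so $V(H)=L\cup M$. Put $\varepsilon=e(H[M])\le1$. The neighbors of a vertex of
$L$ lie in $M$, so $|M|\ge2$. If $|M|=2$ and $\varepsilon=1$, then $H$ is a
$t$-diamond. Assume that this is not the case.

Choose $a\in M$ such that $X=M\setminus\{a\}$ is independent in $H$. We show
that $X$ is peelable in $\overline H$. Let $Y\subseteq M$ be a rival. The
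components of $\overline H[Y]$ are cliques with $|M|-1$ vertices. Two of them
would be joined by $(|M|-1)^2$ edges of $H$, which forces $|M|=2$ and
$\varepsilon=1$. So $Y=M\setminus\{a'\}$ for some $a'\in M$, and $Y$ is
independent in $H$. Both $a$ and $a'$ then have $\varepsilon$ neighbors in $M$
and $\Delta-\varepsilon$ neighbors in $L$. Thus each of $H-X$ and $H-Y$ has
$|L|+1$ vertices and consists of a star with $\Delta-\varepsilon$ edges and
isolated vertices. They are isomorphic, so $X$ is peelable in $\overline H$.
Since $\Delta-\varepsilon\ge2$, the graph $H$ is not terminal, a
contradiction.\qed
\end{proof}

\subsection{Dichotomy Results}

\begin{theorem}
\label{thm:main}
For a fixed graph $H$, the following problems are hard:
\begin{enumerate}
\item \Del{H}, if $H$ has at least two edges;
\item \Com{H}, if $H$ has at least two non-edges;
\item \Edi{H}, if $H$ has at least three vertices.
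\end{enumerate}
In particular, each is NP-complete and, unless ETH fails, has no algorithm
running in time $2^{o(k)}\cdot|G|^{O(1)}$. For every other $H$, the respective
problem is polynomial time solvable.\footnote{The last theorem of~\cite{ASS}
prints the second factor as $|G|^{O(k)}$. Exhaustive search achieves that
bound; the abstract of~\cite{ASS} gives the intended $|G|^{O(1)}$.}
\end{theorem}
\begin{proof}
We show by induction on $h$ that deletion and editing are both hard whenever
$e(H)\ge2$. If $H$ is not terminal, there is a non-empty set $X$ with
$H-X\preceq H$ and $e(H-X)\ge2$, and the induction hypothesis applies to $H-X$.
If $H$ is terminal, then by Lemmas~\ref{lem:regular} and~\ref{lem:irregular} it
is a $t$-diamond with $t\ge1$, or one of $C_4$, $2K_2$, $P_3$ and $P_4$. These
are covered by Lemmas~\ref{lem:apex}, \ref{lem:2k2}, \ref{lem:p3}
and~\ref{lem:p4}.

This proves the first statement, and Proposition~\ref{pro:comp} gives the
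second. It also gives the third, because $H$ or $\overline H$ has at least two
edges when $h\ge3$. The polynomial cases are Proposition~\ref{pro:poly}.\qed
\end{proof}

\section{Concluding Remarks}
\label{sec:end}

The induction never distinguishes deletion from editing. The reason is that
Lemmas~\ref{lem:peel} and~\ref{lem:leaf} use the same solution in one direction
and a subset of it in the other. Since they do not increase $k$, they also
carry lower bounds on kernels from $H-X$ to $H$, as the reductions
of~\cite{ASS,MS} do.

Four different reductions from \VC\ remain. It would be interesting to know
whether one construction can cover all the base graphs, and whether peelable
sets are of use when a finite family of graphs is forbidden.

\end{document}
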